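\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PE}{{\rm PE}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{\large\bf An all-order test of AdS$_4$/CFT$_3$ correspondence\\
for $\mathcal{N}=2$ chiral-like theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the superconformal index of the chiral-like
Chern-Simons-matter theory for M2-branes on the cone over
$M^{3,2}/\Z_\kappa$ converges to the gravity index at large $N$. The
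equality holds for every $\kappa$, to all orders in energy and monopole
charge, and with all flavor fugacities. The proof also applies to the ABJM
theory. In the sector of equal total fluxes, it applies to every
geometrically consistent brane tiling of an isolated singularity with
generic Chern-Simons levels.
\end{abstract}

\tableofcontents

\section{Introduction}

The superconformal index allows a detailed comparison between a three
dimensional Chern-Simons-matter theory and M-theory on $AdS_4\times Y$,
where $Y$ is a Sasaki-Einstein 7-manifold. The gravity index is known in
closed form \cite{BBMR,ES}. The field theory index is a sum of holonomy
integrals over magnetic fluxes \cite{Kim,IY}. Its zero flux part is Gaussian
at large $N$, while the gravitons with momentum on the M-theory circle must
come from the nonzero fluxes. These have been compared sector by sector. For
the ABJM theory \cite{ABJM}, this was done in \cite{Kim} for various sectors
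with up to three units of flux. Several $\mathcal{N}=2$ theories were
studied at low orders in \cite{IYY,CGKP}.

Further difficulties arise for chiral-like theories, whose quivers would be
chiral in four dimensions. The basic example is the
$U(N)_{-2\kappa}\times U(N)_\kappa\times U(N)_\kappa$ theory proposed for
$M^{3,2}/\Z_\kappa$ \cite{MS,HZ}. Its parity anomaly is cancelled by mixed
Chern-Simons terms \cite{BCC}. For $\kappa=1$, Gang, Hwang, Kim and Park
\cite{GHKP} found a condition under which these terms remove the unwanted
fluxes met in \cite{CGKP}. For the remaining fluxes, their agreement with
gravity rests on the first few terms computed in \cite{CGKP}. Moreover, $N$
is sent to infinity at fixed flux, so configurations with $\cO(N)$ nonzero
entries are not examined.

In this paper we remove both restrictions. Let $x$ be the fugacity of energy
plus angular momentum, $y$ that of the monopole charge, and $t_1,t_2,t_3$
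the weights of an $SU(3)$ triplet of chiral fields, with
$t_1t_2t_3=q\equiv x^2$. We write $\PE[f]=\exp\sum_{j\geq1}f(\cdot^j)/j$.
Under the condition of \cite{GHKP}, we prove that the finite $N$ index,
summed over all fluxes, satisfies
\begin{equation}\label{main}
\lim_{N\to\infty}I_N=\PE\Big[\sum_{n\in\Z}y^n\,i_n\Big]
\end{equation}
at every order in $x$, where
\begin{align}
i_0&=\sum_{I=1}^3\Big(\frac{t_I^3}{1-t_I^3}-\frac{q}{1-q}\Big),\nonumber\\
i_n&=\sum_{I=1}^3 t_I^{3\kappa|n|}\Big(\frac{1}{1-t_I^3}-\frac{q}{1-q}\Big)
+\sum_{I<J}\sum_{l=1}^{3\kappa|n|-1}t_I^{\,l}\,t_J^{\,3\kappa|n|-l}
\qquad(n\neq0).\label{M32}
\end{align}
This is the gravity index of $AdS_4\times M^{3,2}/\Z_\kappa$. It is a
special case of a result for brane tilings, stated at the end of section
\ref{sec:review}, which also covers the ABJM theory at any level. We do not
know of an earlier proof for all monopole charges even in that case.

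The idea is to sum over the fluxes before integrating. The sum over positive
fluxes with fixed totals turns out to be a Hirzebruch genus of the space of
quiver representations, twisted by a line bundle which comes from the
Chern-Simons term. The levels then act as a stability parameter. This
reduces the problem to the Hilbert scheme of points on a resolved Calabi-Yau
threefold, where we can use the formula conjectured by Nekrasov \cite{Nek}
and proved by Okounkov \cite{Oko}. The same argument gives a vanishing
theorem, which disposes of the configurations with $\cO(N)$ nonzero entries.

Nekrasov's formula has recently been applied to M-branes in flat space.
Bullimore and Mouland \cite{BM} and Okazaki \cite{Oka} use it to obtain the
supergravity limit of a proposed M5-brane index. They also conjecture a
Donaldson-Thomas expression for the grand canonical index of M2-branes on
$\C^4$, and \cite{Oka} notes that its residue is the gravity index of
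$AdS_4\times S^7$. We do not use these conjectures. The other test in
\cite{GHKP} concerns the $S^3$ free energy. There has been recent progress
on it for chiral-like quivers such as that of $Q^{1,1,1}$
\cite{Hos,AL,CKKS}, and we add nothing to that problem here.

The paper is arranged as follows. In section 2 we define the models and
write the sum over positive fluxes as a single integral. In section 3 we
evaluate this integral. In section 4 we take the large $N$ limit and compare
it with gravity.

\section{Index computation}

\subsection{Review of previous results}\label{sec:review}

Consider the quiver of a brane tiling, with nodes $a=1,\dots,r$, arrows
$e:a\to b$ and superpotential $W$. The gauge group is $U(N)^r$, with levels
$k=(k_a)$. Let $A_{ab}$ be the number of arrows from $a$ to $b$, and set
\begin{equation}
B=A-A^T,\qquad\delta=(1,\dots,1).
\end{equation}
Each node has as many incoming as outgoing arrows, so $B\delta=0$. The
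chiral field $e$ has a fugacity $t_e$, which is $x^{\Delta_e}$ times a
flavor fugacity. We require
\begin{equation}\label{constraints}
\prod_{e\in\,\text{term of }W}t_e=q,\qquad
\prod_{e\ni a}\frac{x}{t_e}=q,\qquad 0<\Delta_e<1
\end{equation}
for every term of $W$ and every node $a$. The second product runs over the
ends of arrows at $a$. Tilings which admit such $\Delta_e$ are called
geometrically consistent \cite{HV,Broom}. The degree of a monomial is its
total power of $x$, with $t_e$ counted as $x^{\Delta_e}$.

The $M^{3,2}/\Z_\kappa$ model has three arrows along each side of the
triangle $1\to2\to3\to1$, with weights $t_1,t_2,t_3$ and $\Delta_e=2/3$. Its
levels are $k=\kappa(-2,1,1)$. The ABJM theory is the conifold tiling with
$\Delta_e=1/2$ and $k=\kappa(1,-1)$.

Let $J$ be the path algebra modulo the F-term relations. A representation of
dimension vector $d$ is $k$-semistable if $k\cdot d=0$ and $k\cdot d'\geq0$
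for every subrepresentation. It is stable if the inequality is strict for
the proper nonzero ones \cite{King}. We assume that the levels are
\emph{generic}: $k\neq0$, $k\cdot\delta=0$, and every $\pm k$-semistable
$J$-module of dimension $\delta$ is stable. The last condition holds if no
proper nonempty subset of the levels sums to zero, as in both examples. We
use three known facts.
\begin{enumerate}
\item $J$ is a 3-Calabi-Yau algebra. It is a noncommutative crepant
resolution of its center, which is the coordinate ring of a toric Calabi-Yau
threefold cone $X_0$ \cite{Broom}.
\item The $k$-stable $J$-modules of dimension $\delta$, which we call point
modules, form a smooth toric crepant resolution $X_+\to X_0$. The sum of its
tautological line bundles $\cR_a$ is a tilting bundle with endomorphism
algebra $J$. The functor $\cE\mapsto\bigoplus_aR\Gamma(\cE\otimes\cR_a)$ is
a derived equivalence which takes skyscraper sheaves to point modules
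\cite{IU1,IU2}. We normalize $\cR_1=\cO$. The line bundle
$L_+=\bigotimes_a\cR_a^{k_a}$ is ample. Replacing $k$ by $-k$ defines
$(X_-,L_-)$.
\item The moduli space of the abelian theory is a toric Calabi-Yau fourfold
cone $C(Y)$ \cite{MS,HZ}. The lattice points of its moment cone $\cC$ label
the gauge invariant monomials $y^nt^{\bf m}$ of monopole charge $n$. The
slice $\cC_n$ at fixed $n$ is the moment polyhedron of $(X_\pm,L_\pm^{|n|})$
for $\pm n>0$, and $\cC_0$ is the moment cone of $X_0$.
\end{enumerate}

For smooth toric $Y$, Eager and Schmude obtained the gravity index
$I_{grav}=\PE[I_{sp}]$. Equations (2.4) and (3.9) of \cite{ES} give
\begin{equation}\label{gravity}
I_{sp}=\sum_{\text{2-faces}}y^nt^{\bf m}
+\frac{1-2q}{1-q}\sum_{\text{rays}}y^nt^{\bf m}
-\big(2+b_2(Y)\big)\frac{q}{1-q}.
\end{equation}
The sums run over the lattice points in the relative interiors of the two
and one dimensional faces of $\cC$. For $n\neq0$, the coefficient of $y^n$
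is thus a sum over the edge interiors and vertices of $\cC_n$,
\begin{equation}\label{in}
i_n=\sum_{\text{edges of }\cC_n}t^{\bf m}
+\frac{1-2q}{1-q}\sum_{\text{vertices of }\cC_n}t^{\bf m}.
\end{equation}

On the field theory side, the mixed Chern-Simons levels form a symmetric
matrix $\Lambda$ with $\Lambda_{ab}-\frac12B_{ab}\in\Z$ and
$\Lambda\delta=0$ \cite{BCC}. A flux $\lambda$ is a set of integers
$\lambda_{ai}$, $i=1,\dots,N$, modulo permutations at each node. Its totals
are $\nu_a=\sum_i\lambda_{ai}$. The index is
$I_N=\sum_\lambda y^{\nu_1}I_\lambda$, with \cite{Kim,IY,DGG}
\begin{align}
I_\lambda=\frac{1}{|W_\lambda|}\oint&\prod_{a,i}\frac{du_{ai}}{2\pi iu_{ai}}\,
u_{ai}^{k_a\lambda_{ai}+(\Lambda\nu)_a}
\prod_a\prod_{i\neq j}(-x)^{-|\lambda_{ai}-\lambda_{aj}|/2}
\Big(1-x^{|\lambda_{ai}-\lambda_{aj}|}\frac{u_{ai}}{u_{aj}}\Big)\nonumber\\
\times&\prod_{e:a\to b}\prod_{i,j}
\Big(-\frac{x}{\xi}\Big)^{|\lambda_{ai}-\lambda_{bj}|/2}
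\frac{(x^{|\lambda_{ai}-\lambda_{bj}|+2}/\xi;q)_\infty}
{(x^{|\lambda_{ai}-\lambda_{bj}|}\xi;q)_\infty},
\qquad\xi\equiv t_e\frac{u_{ai}}{u_{bj}}.\label{index}
\end{align}
Here $W_\lambda$ is the Weyl group of the unbroken gauge group. All contours
in this paper are unit circles. The minus signs in the prefactors account
for the statistics of the monopole, as in \cite{DGG}.\footnote{These signs
cancel in the ABJM theory. In the $M^{3,2}$ model they replace the zero
point factor $x^{\epsilon_0}$ displayed in \cite{GHKP} by
$(-x)^{\epsilon_0}$. For positive fluxes with equal totals, an odd
$\epsilon_0$ first occurs at total flux three: the flux $(1,1,1),(2,1),(3)$
has $\epsilon_0=5$. Our proof uses these signs.}

We denote by $I_N^{eq}$ the part of $I_N$ with equal total fluxes,
$\nu\in\Z\delta$. This is the sector whose only topological charge is the
momentum on the M-theory circle. It does not depend on $\Lambda$. For the
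$M^{3,2}$ model, with $l_a=\Lambda_{aa}$, the condition found in \cite{GHKP}
is
\begin{equation}\label{GHKPcond}
-l_1+2l_2+2l_3\neq0.
\end{equation}
We shall prove the following statements. A limit means that, for each $E$,
the terms of degree at most $E$ agree for all sufficiently large $N$.
\begin{itemize}
\item[\bf(I)] For any geometrically consistent tiling with generic levels,
\begin{equation}\label{resultI}
\lim_{N\to\infty}I_N^{eq}=I_0\;\PE\Big[\sum_{n\neq0}y^ni_n\Big],
\end{equation}
where $I_0$ is the zero flux index (\ref{I0}).
\item[\bf(II)] If the singularity of $X_0$ is isolated, then $Y$ is smooth
and (\ref{resultI}) equals $I_{grav}$.
\item[\bf(III)] For the ABJM theory, and for the $M^{3,2}/\Z_\kappa$ model
with (\ref{GHKPcond}), the full index $I_N$ has the same limit as
$I_N^{eq}$.
\end{itemize}

\subsection{Factorization around a large block}\label{sec:block}

We first need the Gaussian integration of \cite{Kim,IYY}, in a form whose
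error is uniform in the flux. Fix $E$, and write $\simeq$ for equality up to
terms of degree greater than $E$. For $m\in\Z$ define
\begin{equation}
p_a(m)=\#\{i:\lambda_{ai}\geq m\},\qquad
d^\pm_a(m)=\sum_i\max\big(\pm(\lambda_{ai}-m),0\big).
\end{equation}
The integrand of (\ref{index}) is the product of a monomial, the Haar
measure of the unbroken group, and a plethystic exponential of letters. The
degree of the monomial is
\begin{equation}\label{eps}
\epsilon_0=\frac12\sum_{e:a\to b}(1-\Delta_e)
\sum_{l\in\Z}\big(p_a(l)-p_b(l)\big)^2\;\geq0.
\end{equation}
This follows from $\sum_{e\ni a}(1-\Delta_e)=2$ and
\[
\sum_{i,j}|\lambda_{ai}-\lambda_{bj}|
=\sum_l\big[p_a(N-p_a)+p_b(N-p_b)+(p_a-p_b)^2\big].
\]
If $\lambda_{ai}=m$, the power of $u_{ai}$ in the monomial is the $a$-th
component of
\begin{equation}\label{g}
g(m)=mk+\Lambda\nu-\tfrac12B\big(d^+(m)+d^-(m)\big).
\end{equation}
Every letter has degree at least $\eta=\min_e\Delta_e$. A term of degree at
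most $E$ therefore contains at most $n_E=\lfloor E/\eta\rfloor$ letters.

We say that $\lambda$ has a \emph{large block} at $m$ if more than $n_E$ of
its entries equal $m$ at every node. Let $\lambda^\pm$ be the $r$-tuples of
partitions formed by the positive values of $\pm(\lambda_{ai}-m)$. Their
sizes are $d^\pm=d^\pm(m)$. We claim that
\begin{equation}\label{block}
I_\lambda\simeq
\begin{cases}
\pm\,I_0\,F_{\lambda^+}(k)\,F_{\lambda^-}(-k)&\text{if }g(m)=0,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
with the plus sign when $\nu\in\Z\delta$. Here
\begin{equation}\label{I0}
I_0=\prod_{j\geq1}\frac{1}{\det(1-f(\cdot^j))},\qquad
f_{ab}=\frac{1}{1-q}\Big(\sum_{e:a\to b}t_e-\sum_{e:b\to a}\frac{q}{t_e}\Big).
\end{equation}
For an $r$-tuple of partitions $\mu$, with one variable for each part,
\begin{align}
F_\mu(k)=\frac{1}{|W_\mu|}\oint&\prod_{a,i}\frac{du_{ai}}{2\pi iu_{ai}}\,
u_{ai}^{k_a\mu_{ai}}
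\prod_a(-x)^{\sum_{i,j}\min(\mu_{ai},\mu_{aj})}
\frac{\prod_{i\neq j}(1-x^{|\mu_{ai}-\mu_{aj}|}u_{ai}/u_{aj})}
{\prod_{i,j}(1-x^{\mu_{ai}+\mu_{aj}}u_{ai}/u_{aj})}\nonumber\\
\times&\prod_{e:a\to b}\prod_{i,j}\prod_h
\Big(-\frac{\xi}{x}\Big)\frac{1-x^{h+2}/\xi}{1-x^h\xi},\label{Fmu}
\end{align}
where $h$ runs from $|\mu_{ai}-\mu_{bj}|$ to $\mu_{ai}+\mu_{bj}-2$ in steps
of two.

If $g_a(m)\neq0$, the monomial has charge greater than $n_E$ in absolute
value under the center of the block at node $a$. Each letter changes this
charge by at most one, so $I_\lambda\simeq0$.

Suppose now that $g(m)=0$. Measure the fluxes from $m$, and write
$|\lambda-\lambda'|$ as $|\lambda|+|\lambda'|$, minus
$2\min(|\lambda|,|\lambda'|)$ when the two signs agree. In the monomial, the
terms with a minimum and the factors $u^{k\lambda}$ give the prefactors in
(\ref{Fmu}). The rest is
\begin{equation}
\prod_a\Big(\prod_iu_{ai}\Big)^{g_a(m)}\varepsilon_a^{N(d_a^++d_a^-)},\qquad
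\varepsilon_a=(-x)^{-1}\prod_{e\ni a}(-x/t_e)^{1/2}.
\end{equation}
By (\ref{constraints}), $\varepsilon_a=\pm1$. Let $W$ have $2n_W$ terms. A
tiling of the torus then has $r+2n_W$ arrows and $\prod_et_e=q^{n_W}$, so
$\prod_a\varepsilon_a=1$. If $\nu\in\Z\delta$, all the $d_a^++d_a^-$ have
the same parity, and the sign is $+$.

It remains to integrate over the holonomies $U_a$ of the large block. For
polynomials whose degree in $U_a$ is at most its rank, the traces
${\rm tr}\,U_a^j$ are exactly independent complex Gaussians of variance $j$
\cite{DS}. This covers all terms of degree at most $E$. Let
$\rho_a={\rm tr}\,U_a$, and let $\sigma_a,\bar\sigma_a$ be the sums
$\sum_ix^{|\lambda_{ai}|}u_{ai}^{\pm1}$ over the entries outside the block.
The part of the plethystic exponent which involves $\rho$, including the
Gaussian weight, is
\begin{equation}
-\sum_{a,b}(1-f)_{ab}\big[(\rho_a+\sigma_a)(\bar\rho_b+\bar\sigma_b)
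-\sigma_a\bar\sigma_b\big].
\end{equation}
The integral gives $I_0$, and subtracts $x^{|\lambda|+|\lambda'|}$ from the
factor $x^{|\lambda-\lambda'|}$ in the remaining letters. The difference
vanishes for fluxes of opposite signs. For equal signs it is
$(1-q)\sum_hx^h$. This proves (\ref{block}). No bound on the size of
$\lambda^\pm$ was used.

\subsection{Summing over the positive fluxes}

Define $F_d(k)=\sum_\mu F_\mu(k)$, where $\mu_a$ runs over the partitions of
$d_a$. Invariance under the common phase of all $u_{ai}$ shows that each
term vanishes unless $k\cdot d=0$. Until section \ref{sec:W} we drop the
constraints (\ref{constraints}), and regard (\ref{Fmu}) as an analytic
function of independent variables with $0<|x|<1$ and $|t_e|<1$. Consider the
integral
\begin{align}
Z_d&=\oint\prod_a\Bigg[\frac{1}{d_a!}
\prod_{i=1}^{d_a}\frac{dz_{ai}}{2\pi iz_{ai}}\,
\frac{\prod_{i\neq j}(1-z_{ai}/z_{aj})}{\prod_{i,j}(1-\hbar z_{ai}/z_{aj})}
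\Bigg]\Phi(z),\label{Zd}\\
\Phi(z)&=\prod_{a,i}z_{ai}^{k_a}\prod_{e:a\to b}\prod_{i,j}
\frac{1-\hbar t_ez_{ai}/z_{bj}}{1-t_ez_{ai}/z_{bj}},\qquad|\hbar|<1.\nonumber
\end{align}
We will show that its Taylor coefficients in the $t_e$ are rational in
$\hbar$, and that after continuing them to $|\hbar|>1$,
\begin{equation}\label{FZ}
F_d(k)=x^{-\langle d,d\rangle}\,Z_d\big|_{\hbar=1/q},\qquad
\langle d,d'\rangle\equiv\sum_ad_ad'_a-\sum_{e:a\to b}d_ad'_b.
\end{equation}
Expansions of this kind are familiar from harmonic analysis on Hecke
algebras and from nested contour integrals \cite{HO,BC}. We give a direct
proof.

To each part $\mu_{ai}$ attach the string of $\mu_{ai}$ points
$u_{ai}x^{\mu_{ai}-1},u_{ai}x^{\mu_{ai}-3},\dots,u_{ai}x^{1-\mu_{ai}}$. Let
$z(\mu,u)$ be the collection of all these points, and put $\hbar=1/q$. The
matter factor of a pair of parts in (\ref{Fmu}) is
\begin{equation}
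\prod_hx^{h+1}\frac{1-x^{-h-2}\xi}{1-x^h\xi}
=x^{\mu_{ai}\mu_{bj}}\prod_{z,z'}\frac{1-\hbar t_ez/z'}{1-t_ez/z'},
\end{equation}
where $z,z'$ run over the two strings and the last product telescopes. The
Chern-Simons and matter factors together are therefore
$x^{\sum_{e:a\to b}d_ad_b}\,\Phi(z(\mu,u))$. By Cauchy's determinant
formula, the vector multiplet factor at node $a$ is
$(-x)^{d_a}\det_{ij}(1-x^{\mu_{ai}+\mu_{aj}}u_{ai}/u_{aj})^{-1}$.

After expansion in the $t_e$, the coefficients of $\Phi$ are Laurent
polynomials which are symmetric at each node. We may thus treat one node at
a time, and it suffices to test on products $\prod_i\gamma(z_i)$, with
$\gamma$ a Laurent polynomial. Let $\gamma_\mu(u)$ be the product of
$\gamma$ over a string of length $\mu$. Applying Cauchy's formula to
(\ref{Zd}) as well, we have to show that
\begin{equation}\label{onenode}
\sum_{|\mu|=n}\frac{(-x)^n}{|W_\mu|}\oint
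\det_{ij}\frac{\gamma_{\mu_i}(u_i)}{1-x^{\mu_i+\mu_j}u_i/u_j}
=\frac{x^{-n}}{n!}\oint\det_{ij}\frac{\gamma(z_i)}{1-x^{-2}z_i/z_j}
\end{equation}
as rational functions of $x$. The left side is computed for $|x|<1$ and the
right side for $|x|>1$.

Act on Laurent polynomials in $z$ by $\mathsf Tz^j=x^{-j}z^j$ and by
$\mathsf S=x^{-1}\mathsf T\gamma\mathsf T$. Then
$\mathsf S^\mu=x^{-\mu}\mathsf T^\mu\gamma_\mu\mathsf T^\mu$. Let $\Pi_+$
and $\Pi_-$ project on $j\geq0$ and $j<0$. Multiply (\ref{onenode}) by $s^n$
and sum over $n$. The right side becomes the Fredholm expansion of
$\det(1+s\mathsf S\Pi_+)$. On the left side, transpose the Cauchy matrix and
multiply its entries by $x^{\mu_i+\mu_j}u_j/u_i$, which multiplies the
determinant by $x^{2n}$. The entries are then the kernel of
$\mathsf T^{\mu_i}\Pi_-\mathsf T^{\mu_j}$, and the left side becomes
\begin{equation}\label{fred}
\det\Big(1+\sum_{\mu\geq1}(-s\mathsf S)^\mu\,\Pi_-\Big)
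=\det\Big((1+s\mathsf S)^{-1}(1+s\mathsf S\Pi_+)\Big).
\end{equation}
Here $\det=\exp\Tr\log$ is a formal series in $s$. All operators which occur
in its coefficients are banded matrices. Along each diagonal, for $j\gg0$
and for $j\ll0$, their entries are finite combinations of $x^{-2lj}$ with
$l\geq1$. Define $\Tr$ on this algebra by summing both tails as geometric
series. The result is rational in $x$ and agrees with the ordinary trace
where that converges. It is invariant under shifts of $j$, hence cyclic, so
$\det$ is multiplicative. Finally,
$\Tr\,\mathsf S^l\propto\sum_{j\in\Z}x^{-2lj}=0$, so
$\det(1+s\mathsf S)=1$. Thus (\ref{fred}) equals $\det(1+s\mathsf S\Pi_+)$,
which proves (\ref{onenode}) and (\ref{FZ}).

\section{Monopole sum and the Hilbert scheme of points}

\subsection{A recursion from stability}

Let $V_a=\C^{d_a}$, $G_d=\prod_aGL(V_a)$ and
$R_d=\bigoplus_{e:a\to b}\Hom(V_a,V_b)$. The coordinates of the arrow $e$
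have weight $t_e$. Let $L=\bigotimes_a(\det V_a)^{k_a}$. For an invariant
open subset $U$ of a representation $R$ of $G=G_d$, define
\begin{equation}
\chi_\hbar(U/G)=\sum_i(-1)^i\,{\rm ch}\,
H^i\big(U,L\otimes\wedge_{-\hbar}(R^*-\mathfrak g^*)\big)^G.
\end{equation}
Here $\wedge_{-\hbar}=\sum_j(-\hbar)^j\wedge^j$ is extended multiplicatively
to virtual bundles, as a power series in $\hbar$, and ch is the character in
the $t_e$. Weyl's integration formula gives $Z_d=\chi_\hbar(R_d/G_d)$.

We need to know how $\chi_\hbar$ changes when a stratum is removed. The
weight argument that follows is Teleman's \cite{Tel}. Let $\beta$ be a one
parameter subgroup of $G$, and indicate $\beta$-weights by superscripts.
Thus $G^0$ is a Levi subgroup and $G^{\geq0}$ a parabolic subgroup. Suppose
that $\Sigma\subset U$ is a closed submanifold of codimension $c$, of the
form
\begin{equation}\label{stratum}
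\Sigma=G\times_{G^{\geq0}}(U^0\times R^{>0}),\qquad
U^0\subset R^0\text{ open}.
\end{equation}
Then
\begin{equation}\label{remove}
\chi_\hbar(U/G)-\chi_\hbar\big((U\setminus\Sigma)/G\big)=
\begin{cases}
\hbar^c\,\chi_\hbar(U^0/G^0)&\text{if $L$ has $\beta$-weight zero,}\\
0&\text{if $L$ has negative $\beta$-weight.}
\end{cases}
\end{equation}
Indeed, the left side is the Euler characteristic of local cohomology along
$\Sigma$. This lies in degree $c$ and is filtered by
$\det\cN\otimes\Sym^j\cN$, where $\cN$ is the normal bundle. On
$U^0\times R^{>0}$ we have an exact sequence
$0\to\mathfrak g/\mathfrak g^{\geq0}\to R/R^{\geq0}\to\cN\to0$. Hence
$R^*-\mathfrak g^*=\cN^*+(R^{\geq0}-\mathfrak g^{\geq0})^*$ in K-theory. The
left side of (\ref{remove}) is therefore the $G^0$-invariant Euler
characteristic on $U^0$ of
\begin{equation}
(-1)^cL\otimes\big(\det\cN\otimes\wedge_{-\hbar}\cN^*\big)\otimes\Sym\,\cN
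\otimes\Sym(R^{>0})^*\otimes\wedge_{-1}(\mathfrak g^{>0})^*
\otimes\wedge_{-\hbar}(R^{\geq0}-\mathfrak g^{\geq0})^*.
\end{equation}
Since $\beta$ is central in $G^0$ and fixes $U^0$, only $\beta$-weight zero
contributes. The weights of $\cN$, $(R^{>0})^*$ and $(\mathfrak g^{>0})^*$
are negative, and $\det\cN\otimes\wedge^j\cN^*=\wedge^{c-j}\cN$. So nothing
survives if $L$ has negative weight. If $L$ has weight zero, we are left
with $\hbar^cL\otimes\wedge_{-\hbar}(R^0-\mathfrak g^0)^*$. This proves
(\ref{remove}). In our applications $U^0/\!/G^0$ is projective over an
affine cone which is positively graded by the $t_e$, so all weight spaces
are finite dimensional.

Let $k\cdot d=0$. We apply (\ref{remove}) twice. First, the complement of
the semistable locus $R_d^{ss}$ is a union of Harder-Narasimhan strata,
which have the form (\ref{stratum}) and can be removed one at a time
\cite{Kir,Rei}. If the graded pieces have dimensions $d^j$ and slopes
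$\theta_j=k\cdot d^j/|d^j|$, where $|d|=\sum_ad_a$, then $\beta$ acts on
them by a positive multiple of $-\theta_j$. The weight of $L$ is
proportional to $-\sum_j\theta_j^2|d^j|<0$. Hence
\begin{equation}
Z_d=\chi_\hbar(R_d^{ss}/G_d).
\end{equation}

Second, choose a node $a$ and add a framing vector $v\in V_a$, so that
$U=R_d^{ss}\times V_a$. We still have $\chi_\hbar(U/G_d)=Z_d$, because the
scalars in $G_d$ act only on $v$. The subrepresentations with $k\cdot d'=0$
of a semistable representation are closed under intersection. Let $V'$ be
the smallest one that contains $v$. On the open set where $V'=V$, the group
acts freely. The quotient $\cM_d$ is a smooth variety, projective over
$R_d/\!/G_d$, of dimension $d_a-\langle d,d\rangle$ \cite{ER}. Its
contribution is
\begin{equation}
H_d=\sum_j(-\hbar)^j\,\chi(\cM_d,\Omega^j\otimes L),\qquad H_0=1.
\end{equation}
This is a polynomial in $\hbar$, whose coefficients converge for
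$0<|t_e|<1$.

Stratify $U$ by $d'=\dim V'$, put $d''=d-d'$, and remove the strata in order
of increasing $|d'|$. Let $\beta$ have weight $0$ on $V'$ and $-1$ on a
complement. Take for $U^0$ the product of the open set defining $\cM_{d'}$
with $R^{ss}_{d''}$. Once the earlier strata are removed, the map from
(\ref{stratum}) to $U$ is proper and injective, by the uniqueness of $V'$.
It is also an immersion. Indeed, the kernel of its differential consists of
homomorphisms of representations $V'\to V/V'$ which kill $v$, and these
vanish by the minimality of $V'$. The codimension is
$d''_a-\langle d',d''\rangle$, and $L$ has weight $-k\cdot d''=0$. We obtain
\begin{equation}\label{recursion}
Z_d=\sum_{\substack{d'+d''=d\\ k\cdot d'=0}}
\hbar^{\,d''_a-\langle d',d''\rangle}\,H_{d'}\,Z_{d''}.
\end{equation}
This is a twisted, equivariant version of the recursion of Engel and Reineke
for Poincar\'e polynomials \cite{ER}. Its coefficients in the $t_e$ are
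rational in $\hbar$. By (\ref{FZ}), it becomes at $\hbar=1/q$ an identity of
analytic functions for $0<|x|<1$ and $0<|t_e|<1$.

\subsection{The superpotential and a vanishing theorem}\label{sec:W}

We now set $\hbar=1/q$ and restrict the $t_e$ to the torus $T$ on which
every term of $W$ has weight $q$. The trace of $W$ is a function on $\cM_d$,
and $H_d$ is the Euler characteristic of the equivariant complex
$(\hbar^j\Omega^j\otimes L,\,dW\wedge)$. This complex is exact away from the
critical locus, which consists of framed $J$-modules. So $H_d=0$ unless a
semistable $J$-module of dimension $d$ exists.

The same is true of $Z_d$. To see this, choose $a$ with $d_a>0$. Then
(\ref{recursion}) expresses $(1-\hbar^{d_a})Z_d$ as a sum over $d'\neq0$. We
use induction on $|d|$ and take direct sums of modules.

The dimensions of semistable $J$-modules are constrained, as we show by
adapting an argument of \cite{BKR}. Let $S$ be a stable $J$-module of
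dimension $d$ which is not a point module. By the Calabi-Yau resolution of
$J$, the groups ${\rm Ext}^i(S,V_P)$, with $V_P$ the point module at
$P\in X_+$, are the cohomology of the fiber at $P$ of
\begin{equation}
\bigoplus_a\Hom(S_a,\cR_a)\to\bigoplus_{e:a\to b}\Hom(S_a,\cR_b)\to
\bigoplus_{e:a\to b}\Hom(S_b,\cR_a)\to\bigoplus_a\Hom(S_a,\cR_a).
\end{equation}
Stability gives $\Hom(S,V_P)=0$ and ${\rm Ext}^3(S,V_P)=\Hom(V_P,S)^*=0$.
The complex thus reduces to a map $\psi$ between two vector bundles of equal
rank, and $\det\psi$ is a section of $\bigotimes_a\cR_a^{(Bd)_a}$. The
center of $J$ acts on $S$ through one point of $X_0$, and all the Ext groups
vanish unless $P$ lies over that point. Hence
\begin{equation}\label{divisor}
\bigotimes_a\cR_a^{(Bd)_a}\cong\cO(D),
\end{equation}
where $D$ is an effective divisor contracted to a point of $X_0$. Moreover
$D\neq0$. Otherwise $S$ would be orthogonal to all point modules, and would
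vanish by the derived equivalence.

For a semistable module we add (\ref{divisor}) over its stable factors.
Point modules contribute nothing, since $B\delta=0$. So (\ref{divisor})
still holds, and $D=0$ only if all the factors are point modules.

Suppose now that $Bd=mk$ with $m\geq0$. Then $\cO(D)\cong L_+^m$, so some
$\cO(jD)$ with $j>0$ is generated by its sections. But a function with poles
only along $D$ descends to a regular function on the normal variety $X_0$.
Every section of $\cO(jD)$ therefore vanishes on $D$, and $D=0$. The module
is then an iterated extension of point modules. In particular
$d\in\Z\delta$, and $m=0$. We have proved the vanishing theorem
\begin{equation}\label{vanishing}
F_d(k)\neq0,\quad Bd=mk,\quad m\geq0\qquad\Longrightarrow\qquad
m=0,\quad d\in\Z\delta.
\end{equation}

\subsection{Evaluation for equal total fluxes}

Take $d=n\delta$ and frame at node $1$. By the case $m=0$ above, every
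semistable $J$-module of this dimension is an iterated extension of point
modules. This has two consequences. First, only multiples of $\delta$
contribute to (\ref{recursion}), as we see by applying the statement to the
direct sum of modules of dimensions $d'$ and $d''$. With
\begin{equation}
\mathcal F(s)=\sum_{n\geq0}s^nF_{n\delta}(k),\qquad
\mathcal H(s)=\sum_{n\geq0}s^nx^{-\langle n\delta,n\delta\rangle}H_{n\delta},
\end{equation}
the recursion becomes
\begin{equation}\label{qdiff}
\mathcal F(s)=\mathcal H(s)\,\mathcal F(s/q).
\end{equation}
Second, the derived equivalence identifies these modules with sheaves of
length $n$ on $X_+$. Subrepresentations with $k\cdot d'=0$ become
subsheaves, $v$ becomes a section, and $V'=V$ says that the section
generates the sheaf. The critical locus in $\cM_{n\delta}$ is thus
$\Hilb^n(X_+)$. The identification comes from an exact equivalence of
abelian categories, so it also matches first order deformations.

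The torus $T$ acts on $\cM_{n\delta}$ through the three dimensional torus of
$X_+$. The fixed points in $\Hilb^n(X_+)$ are collections $\pi$ of plane
partitions $\pi_P$, one at each fixed point $P$ of $X_+$. Let $w_1,w_2,w_3$
be the weights of the local coordinates at $P$, so that $w_1w_2w_3=q$, and
let $L_P$ be the weight of $L_+$ there. Since $\sum_ak_a=0$, the weight of
$L$ at $\pi$ is $\prod_PL_P^{|\pi_P|}$. No weight of the Zariski cotangent
space $T^*_\pi$ of the Hilbert scheme is a power of $q$ \cite{BF}.

We may therefore use the virtual localization formula \cite{FG,Qu}. The
contribution of $\pi$ to $H_{n\delta}$ is the weight of $L$ times
$\prod_w(1-w/q)/(1-w)$. The product is over the cotangent weights of
$\cM_{n\delta}$, with common factors cancelled. The Hessian of $W$ pairs the
weights outside $T^*_\pi$ as $w\leftrightarrow q/w$. None is paired with
itself, since $q=w_1w_2w_3$ is not the square of a character. Each pair
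contributes $1/q=x^{-2}$. Using
$\dim\cM_{n\delta}=n-\langle n\delta,n\delta\rangle$, we find
\begin{equation}
\mathcal H(s)=\prod_P\;\sum_{\pi_P}\Big(\frac{sL_P}{x}\Big)^{|\pi_P|}
\prod_{w\in T^*_{\pi_P}}\frac{x-w/x}{1-w}.
\end{equation}

Each factor is the K-theoretic Donaldson-Thomas series of $\C^3$. With
$[w]=w^{1/2}-w^{-1/2}$, Nekrasov's formula, proved in section 3 of
\cite{Oko}, reads
\begin{equation}
\sum_\pi z^{|\pi|}\prod_{w\in T_\pi^*}\frac{x-w/x}{1-w}
=\PE\Big[\frac{[w_1w_2][w_1w_3][w_2w_3]}{[w_1][w_2][w_3]\,[xz][x/z]}\Big].
\end{equation}
The summand equals the usual $(-z)^{|\pi|}\prod_w[q/w]/[w]$, because
$\dim T_\pi^*\equiv|\pi|$ modulo two \cite{BF}. At $z=s/x$ the argument of
PE is $\sum_{n\geq1}(1-q^{-n})s^n\phi_P$, where
\begin{equation}\label{phi}
\phi_P=\frac{1}{1-q}\prod_{j=1}^3\frac{1-q/w_j}{1-w_j}
=\frac{1-2q}{1-q}+\sum_{j=1}^3\frac{w_j}{1-w_j}.
\end{equation}
The unique solution of (\ref{qdiff}) with $\mathcal F(0)=1$ is thus
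$\PE[\sum_{n\geq1}s^n\sum_PL_P^n\phi_P]$.

The monomials $L_P^n$ are the vertices of $\cC_n$, and the $w_j$ are the
primitive steps along the edges which leave them. In (\ref{phi}), an
unbounded edge gives the geometric series over its interior lattice points.
For a bounded edge of lattice length $l$, the two ends combine into
\begin{equation}
\frac{w}{1-w}+w^l\frac{w^{-1}}{1-w^{-1}}=w+w^2+\dots+w^{l-1}.
\end{equation}
Hence $\sum_PL_P^n\phi_P$ is the quantity $i_n$ of (\ref{in}). The same
argument applies to $-k$, and we conclude that
\begin{equation}\label{monopole}
\sum_{n\geq0}s^nF_{n\delta}(\pm k)=\PE\Big[\sum_{n\geq1}s^n\,i_{\pm n}\Big].
\end{equation}
The monomials in $i_{\pm n}$ must cancel the gauge charge $\pm nk$, so they
have degree at least $\eta n$. The same then holds for
$F_{n\delta}(\pm k)$.

\section{Large $N$ limit and the gravity index}

\subsection{Convergence of the sum over fluxes}

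Suppose that $I_\lambda\not\simeq0$. Then $\epsilon_0\leq E$. Since the
quiver is connected, (\ref{eps}) gives a constant $c_E$, independent of $N$,
such that
\begin{equation}\label{cE}
\sum_l|p_a(l)-p_b(l)|\leq c_E\qquad\text{for all }a,b.
\end{equation}
The vectors $\nu$ and $d^\pm(m)$ then differ from multiples of $\delta$ by
bounded amounts. Since $\Lambda\delta=B\delta=0$, it follows that $g(m)-mk$
is bounded. Gauge invariance requires $|g_a(\lambda_{ai})|\leq n_E$. This
bounds the fluxes at a node with $k_a\neq0$, and (\ref{cE}) then bounds them
at every node:
\begin{equation}\label{hE}
|\lambda_{ai}|\leq h_E,
\end{equation}
with $h_E$ an integer independent of $N$. In particular, $I_N$ is a well
defined series.

These estimates do not bound the number of nonzero entries. In a chiral-like
theory, the term with $B$ in (\ref{g}) can cancel the Chern-Simons charge of
a large block at $m\neq0$. We now show that the sum over such configurations
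vanishes, taking $\nu\in\Z\delta$ first. In this sector $d^+(m)-d^-(m)$ is a
multiple of $\delta$, so
\begin{equation}\label{geq}
g(m)=mk-Bd^+(m)=mk-Bd^-(m).
\end{equation}

Call a level $m\geq1$ \emph{wide} if $p_a(m)-d_a^+(m)>n_E$ for all $a$. If
$\lambda$ has a wide level, let $m$ be the smallest one. The class of
$\lambda$ consists of the fluxes with the same entries below $m$ and the
same $d^+(m)$. Its members have the same $\nu$, and the same $p(l)$ and
$d^+(l)$ for $l\leq m$. So they have the same smallest wide level, and the
classes are disjoint. Every member has a large block at $m$, since at most
$d_a^+(m)$ entries at node $a$ exceed $m$. Also, $\lambda^+$ runs over all
$r$-tuples of partitions of sizes $d^+(m)$. By (\ref{block}) and
(\ref{geq}), the sum over the class is $\simeq0$ unless $Bd^+(m)=mk$. In
that case it is
\begin{equation}
\simeq I_0\,F_{d^+(m)}(k)\,F_{\lambda^-}(-k),
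\end{equation}
which vanishes by (\ref{vanishing}). Every class can therefore be dropped.

If $I_\lambda\not\simeq0$ and no level is wide, (\ref{cE}) gives
$p_a(m)\leq d_a^+(m)+n_E+c_E$ for all $a$ and $m\geq1$. Then
\begin{equation}
d_a^+(m-1)=d_a^+(m)+p_a(m)\leq2d_a^+(m)+n_E+c_E.
\end{equation}
Starting from $d^+(h_E)=0$, we get $d_a^+(0)\leq K\equiv2^{h_E}(n_E+c_E)$.
Since $d^+(0)$ is constant on a class, the fluxes with
$\max_ad_a^+(0)>K$ consist of whole classes and of terms $\simeq0$. Their
total contribution is $\simeq0$.

We repeat the argument for the levels $m\leq-1$, using the second form of
(\ref{geq}) and the vanishing theorem for $-k$. These classes change only
negative entries, so they preserve $d^+(0)$. This removes the fluxes with
$\max_ad_a^-(0)>K$ from those that remain.

For $N>2K+n_E$, every remaining flux has a large block at $m=0$. We apply
(\ref{block}) and sum at fixed $d^\pm=d^\pm(0)$. The condition $g(0)=0$ is
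$Bd^\pm=0$, and (\ref{vanishing}) leaves only $d^\pm=n_\pm\delta$. Thus
\begin{equation}
I_N^{eq}\simeq I_0\sum_{n_+,n_-=0}^{K}y^{n_+-n_-}
F_{n_+\delta}(k)\,F_{n_-\delta}(-k).
\end{equation}
The omitted terms with $n_\pm>K$ have degree greater than $E$. Together with
(\ref{monopole}), this proves (I).

We turn to $\nu\notin\Z\delta$. In the ABJM theory these fluxes do not
contribute, since the overall $U(1)$ requires $k\cdot\nu=0$. In the
$M^{3,2}/\Z_\kappa$ model we extend the argument of \cite{GHKP}. By
(\ref{cE}) and (\ref{hE}), a flux with $I_\lambda\not\simeq0$ takes some
value $m$ at least $N/(2h_E+1)-c_E$ times at every node. For large $N$ this
is a large block, so $g(m)=0$ and $k\cdot d^\pm(m)=0$. Hence $d^\pm(m)$ lie
in the span of $\delta$ and $\omega=(0,1,-1)$, and
$\nu=\nu_1\delta+j\omega$ for some $j$. Since $\omega\cdot k=0$ and $B$ is
antisymmetric,
\begin{equation}
0=\omega\cdot g(m)=j\,\omega^T\Lambda\,\omega=j\,(-l_1+2l_2+2l_3).
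\end{equation}
Condition (\ref{GHKPcond}) gives $j=0$. This proves (III).

\subsection{Comparison with gravity}

The terms with $n\neq0$ in (\ref{resultI}) are already those of
(\ref{gravity}). For the neutral part we need
\begin{equation}\label{I0result}
I_0=\PE\Big[\sum_{\text{rays of }\cC_0}\frac{w}{1-w}-r\,\frac{q}{1-q}\Big],
\end{equation}
where $w$ is the primitive monomial on each ray. This factorization is known
from the four dimensional index \cite{EST,AAM}. We include a short
derivation.

By the Calabi-Yau resolution, $(1-q)(1-f)$ is the inverse of the matrix
Hilbert series of $J$. By tilting and localization, this series is
\begin{equation}\label{gram}
\chi(X_+,\cR_a^{-1}\otimes\cR_b)
=\sum_P\frac{(\cR_a|_P)^{-1}\,\cR_b|_P}{\prod_j(1-w_j)}.
\end{equation}
The $\cR_a$ form a basis of the equivariant K-theory of $X_+$. So do the
structure sheaves of the closures of the attracting cells of a generic one
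parameter subgroup which contracts $X_0$. In the second basis, restriction
to the fixed points is a triangular matrix. Its diagonal contains one factor
$1-w$ for each compact toric curve, where $w$ is a weight of the curve.
Hence $\det(\cR_a|_P)$ is the product of these factors, up to a signed
monomial. In the determinant of (\ref{gram}), the factors
$(1-w)(1-w^{-1})$ of the compact curves then cancel. We are left with
$1/(1-w)$ for each noncompact toric curve, and with (\ref{I0}) this gives
the plethystic form of $I_0$. When $X_0$ has an isolated singularity, as we
assume in (\ref{I0result}) and from now on, these curves correspond one to
one to the rays of $\cC_0$.

Away from the tip of $X_0$, the algebra $J$ is locally a matrix algebra, so
the point modules are simple. There $X_+$ and $X_-$ coincide and
$L_-=L_+^{-1}$. The complement of the tip in $C(Y)$ is thus the union of the
two $\C^*$ bundles associated with $L_\pm$ over $X_\pm$. So $Y$ is smooth,
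and the circle with fugacity $y$ acts freely on it. Consequently no ray or
2-face of $\cC$ lies in $n=0$, and the 2-faces which cross $n=0$ cut out the
rays of $\cC_0$. The sums in (\ref{gravity}) at $n=0$ therefore give the
first term of (\ref{I0result}).

Let the toric diagram of $X_0$ have $n_b$ boundary points and $n_i$ interior
points. Then $\cC$ has $n_b$ facets which cross $n=0$. It has $n_i$ further
facets on each side, from the compact divisors of $X_\pm$. The number
$b_2(Y)$ is the number of facets minus four \cite{Ler}, and $r$ is twice the
area of the toric diagram. Pick's formula gives
\begin{equation}
2+b_2(Y)=n_b+2n_i-2=r.
\end{equation}
The last terms of (\ref{gravity}) and (\ref{I0result}) agree as well, which
proves (II).

For the ABJM theory, we obtain the gravity index of
$AdS_4\times S^7/\Z_\kappa$ in all monopole sectors. This equality was
assumed in \cite{CGKP} in order to deduce the corresponding one for
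$N^{0,1,0}$, which now holds without that assumption. It is also used in
\cite{KLP} to obtain a closed form for the index of the BMN matrix model.

For $M^{3,2}/\Z_\kappa$, both $X_\pm$ are the canonical bundle of
$\mathbb{CP}^2$, and $L_\pm=\cO(3\kappa)$. The lattice points of $\cC_n$ are
the monomials $t_1^{m_1}t_2^{m_2}t_3^{m_3}$ with $m_I\geq0$ for which
$m_1+m_2+m_3$ is a multiple of three and at least $3\kappa|n|$. Then
(\ref{in}) and (\ref{I0result}) give (\ref{M32}). Without flavor fugacities,
$t_I=x^{2/3}$, we have $i_n=9\kappa|n|\,x^{2\kappa|n|}$, and so
\begin{equation}
\lim_{N\to\infty}I_N=\PE\Big[\frac{9\kappa\,x^{2\kappa}y}{(1-x^{2\kappa}y)^2}
+\frac{9\kappa\,x^{2\kappa}y^{-1}}{(1-x^{2\kappa}y^{-1})^2}\Big].
\end{equation}
At $\kappa=1$ this is the gravity index used in \cite{CGKP,GHKP}, now
obtained from the field theory at all orders.

\begin{thebibliography}{99}
\small

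\bibitem{BBMR} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla and S.~Raju,
``Indices for superconformal field theories in 3, 5 and 6 dimensions,''
arXiv:0801.1435.

\bibitem{ES} R.~Eager and J.~Schmude, ``Superconformal indices and
M2-branes,'' arXiv:1305.3547.

\bibitem{Kim} S.~Kim, ``The complete superconformal index for
$\mathcal N=6$ Chern-Simons theory,'' arXiv:0903.4172.

\bibitem{IY} Y.~Imamura and S.~Yokoyama, ``Index for three dimensional
superconformal field theories with general R-charge assignments,''
arXiv:1101.0557.

\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena,
``$\mathcal N=6$ superconformal Chern-Simons-matter theories, M2-branes and
their gravity duals,'' arXiv:0806.1218.

\bibitem{IYY} Y.~Imamura, D.~Yokoyama and S.~Yokoyama, ``Superconformal
index for large $N$ quiver Chern-Simons theories,'' arXiv:1102.0621.

\bibitem{CGKP} S.~Cheon, D.~Gang, S.~Kim and J.~Park, ``Refined test of
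AdS$_4$/CFT$_3$ correspondence for $\mathcal N=2,3$ theories,''
arXiv:1102.4273.

\bibitem{MS} D.~Martelli and J.~Sparks, ``Moduli spaces of Chern-Simons
quiver gauge theories and AdS$_4$/CFT$_3$,'' arXiv:0808.0912.

\bibitem{HZ} A.~Hanany and A.~Zaffaroni, ``Tilings, Chern-Simons theories
and M2 branes,'' arXiv:0808.1244.

\bibitem{BCC} F.~Benini, C.~Closset and S.~Cremonesi, ``Quantum moduli space
of Chern-Simons quivers, wrapped D6-branes and AdS$_4$/CFT$_3$,''
arXiv:1105.2299.

\bibitem{GHKP} D.~Gang, C.~Hwang, S.~Kim and J.~Park, ``Tests of
AdS$_4$/CFT$_3$ correspondence for $\mathcal N=2$ chiral-like theory,''
arXiv:1111.4529.

\bibitem{Nek} N.~Nekrasov, ``Z-theory: chasing m/f theory,''
C.~R.~Physique {\bf 6} (2005) 261.

\bibitem{Oko} A.~Okounkov, ``Lectures on K-theoretic computations in
enumerative geometry,'' arXiv:1512.07363.

\bibitem{BM} M.~Bullimore and R.~Mouland, ``The exact M5-brane
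superconformal index,'' arXiv:2612.04211; ``The exact M5-brane index I:
instanton formula,'' arXiv:2612.04212.

\bibitem{Oka} T.~Okazaki, ``The 6d $(2,0)$ index from M2-branes,''
arXiv:2612.01663.

\bibitem{Hos} S.~M.~Hosseini, ``Large-$N$ free energy of chiral
$\mathcal N=2$ Chern-Simons-matter theories,'' preprint (2025).

\bibitem{AL} A.~Amariti and G.~Lanzetti, ``$N^{3/2}$ scaling from 3d
$\mathcal N=2$ dualities: an alternative approach to chiral quivers,''
arXiv:2603.04849.

\bibitem{CKKS} E.~Colombo, H.~Kim, N.~Kim and H.~Shin, ``Large-$N$ limit of
chiral quiver theories: free energy, supersymmetric indices and operator
counting,'' arXiv:2610.39569.

\bibitem{HV} A.~Hanany and D.~Vegh, ``Quivers, tilings, branes and rhombi,''
hep-th/0511063.

\bibitem{Broom} N.~Broomhead, ``Dimer models and Calabi-Yau algebras,''
arXiv:0901.4662.

\bibitem{King} A.~King, ``Moduli of representations of finite dimensional
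algebras,'' Quart.\ J.\ Math.\ {\bf 45} (1994) 515.

\bibitem{IU1} A.~Ishii and K.~Ueda, ``On moduli spaces of quiver
representations associated with dimer models,'' arXiv:0710.1898.

\bibitem{IU2} A.~Ishii and K.~Ueda, ``Dimer models and the special McKay
correspondence,'' arXiv:0905.0059.

\bibitem{DGG} T.~Dimofte, D.~Gaiotto and S.~Gukov, ``3-manifolds and 3d
indices,'' arXiv:1112.5179.

\bibitem{DS} P.~Diaconis and M.~Shahshahani, ``On the eigenvalues of random
matrices,'' J.\ Appl.\ Probab.\ {\bf 31A} (1994) 49; P.~Diaconis and
S.~N.~Evans, ``Linear functionals of eigenvalues of random matrices,''
Trans.\ Amer.\ Math.\ Soc.\ {\bf 353} (2001) 2615.

\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, ``Yang's system of particles and
Hecke algebras,'' Ann.\ Math.\ {\bf 145} (1997) 139.

\bibitem{BC} A.~Borodin and I.~Corwin, ``Macdonald processes,''
arXiv:1111.4408.

\bibitem{Tel} C.~Teleman, ``The quantization conjecture revisited,''
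Ann.\ Math.\ {\bf 152} (2000) 1.

\bibitem{Kir} F.~Kirwan, {\it Cohomology of quotients in symplectic and
algebraic geometry}, Princeton University Press (1984).

\bibitem{Rei} M.~Reineke, ``The Harder-Narasimhan system in quantum groups
and cohomology of quiver moduli,'' Invent.\ Math.\ {\bf 152} (2003) 349.

\bibitem{ER} J.~Engel and M.~Reineke, ``Smooth models of quiver moduli,''
Math.\ Z.\ {\bf 262} (2009) 817.

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, ``The McKay correspondence
as an equivalence of derived categories,'' J.\ Amer.\ Math.\ Soc.\ {\bf 14}
(2001) 535.

\bibitem{BF} K.~Behrend and B.~Fantechi, ``Symmetric obstruction theories
and Hilbert schemes of points on threefolds,'' Algebra Number Theory {\bf 2}
(2008) 313.

\bibitem{FG} B.~Fantechi and L.~G\"ottsche, ``Riemann-Roch theorems and
elliptic genus for virtually smooth schemes,'' Geom.\ Topol.\ {\bf 14}
(2010) 83.

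\bibitem{Qu} F.~Qu, ``Virtual pullbacks in K-theory,'' Ann.\ Inst.\ Fourier
{\bf 68} (2018) 1609.

\bibitem{EST} R.~Eager, J.~Schmude and Y.~Tachikawa, ``Superconformal
indices, Sasaki-Einstein manifolds, and cyclic homologies,''
arXiv:1207.0573.

\bibitem{AAM} P.~Agarwal, A.~Amariti and A.~Mariotti, ``A zig-zag index,''
arXiv:1304.6733.

\bibitem{Ler} E.~Lerman, ``Homotopy groups of K-contact toric manifolds,''
Trans.\ Amer.\ Math.\ Soc.\ {\bf 356} (2004) 4075.

\bibitem{KLP} S.~Komatsu, E.~Lee and C.~Patel, ``Matrix theory from
holography,'' arXiv:2609.13386.

\end{thebibliography}

\end{document}
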